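# A Szegő formula for the entropy of permutations with bounded displacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count permutations of a $d$-dimensional lattice in which every site moves by at most $R$. The volume tends to infinity first and $R$ afterwards. The bounds of van der Waerden, Schrijver and Brégman give the leading term of the entropy, but they leave a factor $\log R$ undetermined in the next term. We show that this term has order $R^{-d}$ and is a Szegő integral of the Fourier transform of the displacement law. The result holds in every dimension and for general weights. In particular, the permutations of $\{1,\dots,N\}$ with $|\pi(i)-i|\le R$ have growth rate $(2R+1+c_1)/e+o(1)$, where $c_1=-\frac1\pi\int_0^\infty\log(1-t^{-2}\sin^2t)\,dt\approx1.276$. The proof combines an expansion of the monomer–dimer model with a random division of the lattice into overlapping boxes.

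## 1 Introduction

Permutations with restricted displacement are a classical subject in enumeration [11]. They are the perfect matchings of a spread-out lattice. They also form the balls of the Chebyshev metric in coding theory [9, 15] and a family of shifts of finite type in ergodic theory [5, 13]. On the line, their growth rate $\mu_R$ is the Perron root of a transfer matrix of order $\binom{2R}{R}$. No comparable description is available in higher dimension. We study the entropy of these permutations when the range $R$ is large.

To be precise, let $a$ be a probability distribution on $\mathbb Z^d$ supported in $[-R,R]^d$. Put $n=N^d$ and $A(i,j)=a(j-i)$ on the torus $(\mathbb Z/N\mathbb Z)^d$. If the sites are shifted independently with law $a$, the probability that they are permuted is
$$\operatorname{per}A=\sum_\pi\prod_iA(i,\pi(i)).$$
We want $n^{-1}\log\operatorname{per}A$ with an error $o(R^{-d})$, uniformly as $N\to\infty$.

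The van der Waerden inequality [4, 6] gives $\operatorname{per}A\ge e^{-n}$. Suppose that $a$ is uniform on $D$ points. Schrijver's lower bound [14] and Brégman's upper bound [2] then give
$$\frac{1+o(1)}{2D}\le\frac1n\log\operatorname{per}A+1\le\frac{\log(2\pi D)+o(1)}{2D}.\tag{1.1}$$
Gurvits [7] extended the lower bound to general weights through the Bethe permanent. These inequalities underlie the estimates for Chebyshev balls in [9, 15]. To our knowledge, even the order of the middle term of (1.1) had not been determined for permutations with bounded displacement.

For dense doubly stochastic matrices, McCullagh [12] proposed a determinantal approximation of the permanent. It corresponds to $N$ comparable with $R$. Applying it separately to boxes of side comparable with $R$ costs a power of $R$ in each box, which again produces the logarithm in (1.1).

We show that this logarithm is absent and identify the constant. Write $\hat a(\xi)=\sum_za(z)e^{2\pi i\xi\cdot z}$. For weights spread over distance $R$, Theorems 3.1 and 4.1 give
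$$\frac1n\log\operatorname{per}A=-1+\mathcal S(a)+o(R^{-d}),\qquad \mathcal S(a)=-\frac12\int_{[-1/2,1/2]^d}\log\big(1-|\hat a(\xi)|^2\big)\,d\xi .\tag{1.2}$$
The Schrijver correction is the first term in the series expansion of $\mathcal S(a)$. All the other terms also have order $R^{-d}$, so neither side of (1.1) is sharp.

The main difficulty is the upper bound. We assign rows and columns at random to overlapping boxes. Each box contributes a factor of order $R^{d/2}$. This factor is cancelled by the probability that the box receives equally many rows and columns.

Several ingredients come from earlier work. Division into boxes is standard for Kac interactions [10]. The recursion in Section 2 is that of Heilmann and Lieb [8], and its contraction was used in [1]. Proposition 3.2 is a version of McCullagh's formula, which we prove in the form needed here. The monotonicity argument of Section 4 is adapted from Csikvári [3].

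Section 2 gives the assumptions and expands the monomer–dimer partition function. Section 3 proves the upper bound. Section 4 proves the lower bound and derives the asymptotics of $\mu_R$.

## 2 Monomer–dimer approximation

### 2.1 Assumptions and notation

Put $\lambda=R^d$.

**Assumption 2.1.** There are constants $0<c_0\le1\le K_0$ such that:

- $a(z)=0$ for $|z|_\infty>R$;
- $a(z)\le K_0/\lambda$ for all $z$;
- $a(z)\ge c_0/\lambda$ for $|z|_\infty\le c_0R$.

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,c_0,K_0$. Their values may change, and subscripts indicate further dependence. We always take $R$ large.

Let $\tau_k=\int|\hat a|^{2k}$, so that $\mathcal S(a)=\sum_{k\ge1}\tau_k/(2k)$. Each diagonal entry of $(A^{\mathsf T}A)^k$ is at least $\tau_k$, with equality when $N>2kR$.

We have
$$1-|\hat a(\xi)|^2=\sum_{z,z'}a(z)a(z')\big(1-\cos2\pi\xi\cdot(z-z')\big).$$
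Restricting the sum to $|z|_\infty,|z'|_\infty\le c_0R$ shows that it is at least $c\min(1,R^2|\xi|^2)$. Since $\tau_1\le K_0/\lambda$, splitting the integral at $|\xi|=1/R$ yields
$$\tau_k\le C\lambda^{-1}k^{-d/2}.\tag{2.1}$$

For a matrix $B$, write $B^\sharp=\begin{pmatrix}0&B\\B^{\mathsf T}&0\end{pmatrix}$. This is the weighted adjacency matrix of the bipartite graph on the rows and columns of $B$. Let $\sigma$ be the vector equal to $1$ on the rows and $-1$ on the columns.

### 2.2 Expansion at positive monomer density

Let $T$ be a symmetric nonnegative matrix with zero diagonal, indexed by a finite set $V$. Define
$$Z(y)=\sum_{M}\ \prod_{uv\in M}T_{uv}\prod_{v\text{ not covered by }M}y_v,$$
where the sum is over all matchings $M$ of $V$.

**Proposition 2.1.** *Suppose that the entries of $T$ are at most $\kappa\le1$ and that its row sums are at most $1-\delta$, where $\delta>0$. Put $x=\mathbf 1-T\mathbf 1$. Then*
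$$\log Z(x)=-\tfrac12\mathbf 1^{\mathsf T}T\mathbf 1-\tfrac12\log\det(I+T)+O_\delta(|V|\kappa^2).\tag{2.2}$$
*If $\|h\|_\infty\le\beta\le\delta/2$, then*
$$\log\frac{Z(x+h)}{Z(x)}=\mathbf 1^{\mathsf T}h-\tfrac12h^{\mathsf T}(I+T)^{-1}h+O_\delta\big(|V|\beta(\beta^2+\kappa)\big).\tag{2.3}$$

**Proof.** Let $Z^W$ be the partition function at $y=x+h$ after the vertices in $W$ are deleted. For $v\notin W$, put $\rho_v^W=Z^{W\cup v}/Z^W$ and $e_v^W=\rho_v^W-1$. Expansion at $v$ gives
$$\frac1{\rho_v^W}=y_v+\sum_{u\notin W\cup v}T_{vu}\rho_u^{W\cup v}
=1+h_v-\sum_{w\in W}T_{vw}+\sum_{u\notin W\cup v}T_{vu}e_u^{W\cup v}.\tag{2.4}$$
The first equality shows that all the ratios belong to $[1/b,b]$, where $b=4/\delta$.

Let $\varepsilon_k=\max_{|W|\le k,\,v\notin W}|\log\rho_v^W|$. Up to an error $\beta+k\kappa$, the right side of (2.4) is a convex combination of $1$ and the ratios $\rho_u^{W\cup v}$. The weight of $1$ is at least $\delta$. There is $\theta=\theta(\delta)<1$ such that
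$$\big|\log(\delta+(1-\delta)e^s)\big|\le\theta|s|\qquad\text{for }|s|\le\log b.$$
Hence $\varepsilon_k\le\theta\varepsilon_{k+1}+b(\beta+k\kappa)$. Iteration gives $\varepsilon_k=O_\delta(\beta+(k+1)\kappa)$.

We now linearize. The matrix $G=T(I+T)^{-1}$ has entries $O_\delta(\kappa)$, by its Neumann series. Put
$$\gamma_v=(TG)_{vv},\qquad f_v^W=\sum_{w\in W}G_{vw}-\big((I+T)^{-1}(h+\gamma)\big)_v.$$
Since $G=T-TG$, for $v\notin W$ we have exactly
$$f_v^W=-h_v+\sum_{w\in W}T_{vw}-\sum_{u\in V}T_{vu}f_u^{W\cup v}.$$
Compare this identity with (2.4). The maximum $E_k$ of $|e_v^W-f_v^W|$ over $|W|\le k$ and $v\notin W$ satisfies
$$E_k\le(1-\delta)E_{k+1}+O_\delta\big((\beta+(k+1)\kappa)^2\big).$$
Therefore $E_0$ and $E_1$ are $O_\delta((\beta+\kappa)^2)$. In particular,
$$\partial_{y_v}\log Z=\rho_v^\emptyset=1-((I+T)^{-1}h)_v+O_\delta(\beta^2+\kappa).$$
Integration from $x$ to $x+h$ proves (2.3).

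To prove (2.2), take $h=0$. Let $Z_t$ have edge weights $tT$ and monomer weights $\mathbf 1-tT\mathbf 1$. Then
$$\frac{d}{dt}\log Z_t=\sum_{\{u,v\}}T_{uv}\big(\rho_u^\emptyset\rho_v^{\{u\}}-\rho_u^\emptyset-\rho_v^\emptyset\big).\tag{2.5}$$
The bracket equals
$$-1+e_v^{\{u\}}-e_v^\emptyset+e_u^\emptyset e_v^{\{u\}}=-1+\big(tT(I+tT)^{-1}\big)_{uv}+O_\delta(\kappa^2).$$
Integrate over $t\in[0,1]$, using $Z_0=1$ and $\operatorname{tr}T=0$. ∎

## 3 Upper bound on the permanent

### 3.1 Division into overlapping boxes

Put $w=\lceil c_0R/8\rceil$ and $r=\lceil8/c_0\rceil$, and let $\ell\ge10r$ be an integer.

Divide each coordinate circle into intervals with lengths between $w$ and $2w$. Products of these intervals are called *cells*. We have $A(i,j)\ge c_0/\lambda$ whenever $i$ and $j$ lie in the same cell or in cells sharing a face.

Group the intervals in each coordinate into runs of between $\ell$ and $2\ell$ intervals. Their products are called *blocks*. The *box* $Q_b$ is the block $b$ enlarged by $r$ layers of cells. We write $|b|$ for the number of sites in $b$.

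A site belongs to at most $2^d$ boxes. A box meets at most $3^d$ boxes, including itself. Every pair with $A(i,j)>0$ lies in a common box. If $\chi(i,j)$ is the number of such boxes, put
$$A_b(i,j)=\frac{A(i,j)}{\chi(i,j)}\mathbf 1_{\{i,j\in Q_b\}},$$
so that $A=\sum_bA_b$.

Let $u_b(i)$ and $v_b(j)$ be the row and column sums of $A_b$. They are at least $c$ on $Q_b$, and $\sum_bu_b(i)=\sum_bv_b(j)=1$. On $Q_b\times Q_b$, define
$$B_b(i,j)=\frac{A_b(i,j)}{u_b(i)v_b(j)}.$$
These entries are at most $C/\lambda$. They are at least $c/\lambda$ between equal or adjacent cells. They coincide with $A(i,j)$ if neither $i$ nor $j$ belongs to another box.

Give row $i$ the label $b$ with probability $u_b(i)$, and column $j$ the label $b$ with probability $v_b(j)$, all independently. Let $I_b$ and $J_b$ be the sets of rows and columns labelled $b$. Expanding $A=\sum_bA_b$ in the permanent gives
$$\operatorname{per}A=\mathbb E\prod_b\operatorname{per}B_b[I_b,J_b].\tag{3.1}$$
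Here a non-square submatrix has permanent zero, and the empty matrix has permanent one.

For $i,j\in Q_b$, the variables
$$f_b(j)=\sum_{i'\in I_b}B_b(i',j),\qquad g_b(i)=\sum_{j'\in J_b}B_b(i,j')$$
have mean one. Fix a sufficiently small constant $c_*>0$, independent of $\ell$.

- A box is *row-good* if $|f_b-1|\le\lambda^{-1/3}$ on $Q_b$ and each of its cells contains at least $c_*\lambda$ elements of $I_b$.
- A box is *column-good* if $|g_b-1|\le\lambda^{-1/4}$ on $Q_b$ and each of its cells contains at least $c_*\lambda$ elements of $J_b$.

### 3.2 Main result

**Theorem 3.1.** *Suppose that Assumption 2.1 holds. For every $\varepsilon>0$ there is $R_0=R_0(\varepsilon,d,c_0,K_0)$ such that, for $R\ge R_0$ and $N\ge R(\log R)^2$,*
$$\frac1n\log\operatorname{per}A\le-1+\mathcal S(a)+\frac{\varepsilon}{R^d}.$$

We use the following two estimates, which are proved in Section 3.3.2.

**Lemma 3.1.** *If an $m\times m$ matrix $B$ has entries in $[0,\kappa]$ and row sums $r_i$, then*
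$$\operatorname{per}B\le e^{-m}\prod_i\big(r_i+\kappa(3+\log m)\big).$$
*The same bound holds with column sums.*

**Proposition 3.1.** *Let $\eta>0$. Take $\ell$ sufficiently large, and then $R$ sufficiently large. If the box $Q_b$ is row-good and column-good, and $|I_b|=|J_b|=m$, then*
$$\operatorname{per}B_b[I_b,J_b]\le\lambda^{1/2}\exp\big(-m+|b|\,\mathcal S(a)+\eta\ell^d\big)\prod_{j\in J_b}f_b(j).$$

### 3.3 Proof of the upper bound

#### 3.3.1 Proof of Theorem 3.1

Fix $\eta$ and $\ell$ as in Proposition 3.1. Let $M$ be the number of boxes, so that $M\le Cn/(\ell^d\lambda)$.

*Row labels.* Let $\mathcal R$ be the set of boxes that are not row-good. Each $f_b(j)$ is a sum of $O(\lambda)$ independent terms of size $O(1/\lambda)$. Hoeffding's inequality and a union bound give $\mathbb P(b\in\mathcal R)\le e^{-\lambda^{1/4}}$ for large $R$.

Any family $\mathcal R_0$ contains at least $3^{-d}|\mathcal R_0|$ disjoint boxes. Hence
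$$\mathbb P(\mathcal R_0\subset\mathcal R)\le\exp\big(-3^{-d}\lambda^{1/4}|\mathcal R_0|\big).\tag{3.2}$$
Call a box *regular* if every box meeting it is row-good. At most $3^d|\mathcal R|$ boxes are not regular.

*Change of measure for the columns.* Condition on the row labels. Put $F_b=f_b$ if $b\notin\mathcal R$, and $F_b=f_b+C_\ell\lambda^{-1}\log\lambda$ if $b\in\mathcal R$. Lemma 3.1 shows that every box satisfies
$$\operatorname{per}B_b[I_b,J_b]\le\lambda^{C_\ell}e^{-|I_b|}\prod_{j\in J_b}F_b(j).\tag{3.3}$$
For a row-good box, this uses $f_b\ge1/2$ and $|J_b|\le C_\ell\lambda$.

Let $G(j)=\sum_bv_b(j)F_b(j)$. Since $\sum_jv_b(j)B_b(i,j)=1$ for $i\in Q_b$, we have
$$\sum_jG(j)\le n+C_\ell|\mathcal R|\log\lambda.$$
The inequality $s\le e^{s-1}$ then gives
$$\prod_jG(j)\le\lambda^{C_\ell|\mathcal R|}.\tag{3.4}$$

Let $\widetilde{\mathbb P}$ be the law under which the columns independently receive label $b$ with probability $v_b(j)F_b(j)/G(j)$. For a column in a regular box, these probabilities equal $v_b(j)(1+O(\lambda^{-1/3}))$. Let $\mathcal C$ be the set of regular boxes that are not column-good. As in (3.2), Hoeffding's inequality gives
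$$\widetilde{\mathbb P}(\mathcal C_0\subset\mathcal C)\le\exp\big(-3^{-d}\lambda^{1/4}|\mathcal C_0|\big).\tag{3.5}$$

Let $\mathcal B$ be the event that $|I_b|=|J_b|$ for all $b$. In (3.1), apply Proposition 3.1 to the regular boxes outside $\mathcal C$, and apply (3.3) to the others. Using (3.4) and $\mathcal S(a)\ge0$, we obtain
$$\operatorname{per}A\le e^{-n+n\mathcal S(a)+\eta\ell^dM}\lambda^{M/2}\;
\mathbb E\Big[\lambda^{C_\ell|\mathcal R|}\,\widetilde{\mathbb E}\big(\lambda^{C_\ell|\mathcal C|}\mathbf 1_{\mathcal B}\big)\Big].\tag{3.6}$$

*Cancellation of $\lambda^{M/2}$.* The blocks form cyclic lines parallel to the first axis. Each line has the same number $L\ge c(\log R)^2/\ell$ of blocks. Join consecutive blocks, omitting one link in each line. This gives a forest with $M-M/L$ edges.

For each edge $bb'$, choose a cell next to the middle of the common face. This cell belongs to $Q_b$ and $Q_{b'}$ and to no other box. Suppose that both boxes are regular. The columns of the cell then independently receive label $b$ with probabilities in $[c,1-c]$. Thus the number labelled $b$ takes any prescribed value with probability at most $C\lambda^{-1/2}$.

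Fix a family $\mathcal C_0$ of regular boxes. Keep the forest edges whose endpoints are regular and lie outside $\mathcal C_0$. At least $M-M/L-2(3^d|\mathcal R|+|\mathcal C_0|)$ edges remain.

Condition on all column labels outside the cells of these edges. This determines whether $\mathcal C_0\subset\mathcal C$. On $\mathcal B$, it also determines the number of columns with each label in every remaining cell, as one sees by removing leaves of the forest successively. Therefore
$$\widetilde{\mathbb P}(\mathcal C_0\subset\mathcal C,\ \mathcal B)\le
\widetilde{\mathbb P}(\mathcal C_0\subset\mathcal C)\,C^M\lambda^{-M/2+M/(2L)+3^d|\mathcal R|+|\mathcal C_0|}.$$

Insert this bound in (3.6). Sum over $\mathcal C_0$ using (3.5), and over the possible values of $\mathcal R$ using (3.2). For large $R$, each sum is at most
$$\big(1+\lambda^{C_\ell}e^{-3^{-d}\lambda^{1/4}}\big)^M\le2^M.$$
It follows that
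$$\frac1n\log\operatorname{per}A+1-\mathcal S(a)\le\frac C\lambda\Big(\eta+\ell^{-d}+\frac{\log\lambda}{\ell^dL}\Big),$$
with $C$ independent of $\ell$. Choose $\eta$ small, then $\ell$ large, and finally $R$ large. ∎

#### 3.3.2 Technical results

**Proof of Lemma 3.1.** Brégman's theorem [2] bounds the permanent of a zero-one matrix with row sums $s_i$ by $\prod_i(s_i!)^{1/s_i}$. We may assume that $B$ has no zero row.

Row $i$ of $B/\kappa$ is a convex combination of zero-one vectors with at most $s_i=\lceil r_i/\kappa\rceil\le m$ ones. The function $(s!)^{1/s}$ is increasing, and Stirling's bound gives $(s!)^{1/s}\le(s+2+\log s)/e$. The result follows because the permanent is linear in each row. ∎

Call a nonnegative $m\times m$ matrix *$(q,\gamma)$-connected* if the following conditions hold.

- Its entries are at most $1/(\gamma m)$.
- Its rows are divided into $q$ classes, and so are its columns. Each class $\alpha$ has size $m_\alpha\ge\gamma m$.
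- There is a spanning tree on the $2q$ classes, each of whose edges joins a row class to a column class. On the corresponding submatrices, all entries are at least $\gamma/m$.

For two classes $\alpha,\beta$ and a function $\phi$ with class means $\bar\phi_\alpha,\bar\phi_\beta$, we will use the identity
$$\sum_{i\in\alpha,\,j\in\beta}(\phi_i-\phi_j)^2=m_\beta\sum_{i\in\alpha}(\phi_i-\bar\phi_\alpha)^2+m_\alpha\sum_{j\in\beta}(\phi_j-\bar\phi_\beta)^2+m_\alpha m_\beta(\bar\phi_\alpha-\bar\phi_\beta)^2.\tag{3.7}$$
Summing it over the tree shows that a doubly stochastic $(q,\gamma)$-connected matrix has second singular value at most $1-c_{q,\gamma}$.

**Proposition 3.2.** *Fix $q$ and $\gamma$. Let $B$ be doubly stochastic and $(q,\gamma)$-connected, with singular values $1=s_1>s_2\ge\dots\ge s_m$. Then, uniformly as $m\to\infty$,*
$$\operatorname{per}B=(1+o(1))\sqrt{2\pi m}\;e^{-m}\prod_{l\ge2}(1-s_l^2)^{-1/2}.$$

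**Proof.** Constants in this proof depend on $q$ and $\gamma$. For a tree edge $e=\alpha\beta$, let $H_e$ equal $\gamma/m$ on $\alpha\times\beta$ and zero elsewhere. Put
$$H=\sum_eH_e,\qquad T=(B-H)^\sharp,\qquad x=\mathbf 1-T\mathbf 1=H^\sharp\mathbf 1.$$
The vector $x$ is constant on each class and is at least $\gamma^2$. Define
$$\nu_e=\gamma m_\alpha m_\beta/m,\qquad \mu_\alpha=m_\alpha x_\alpha=\sum_{e\ni\alpha}\nu_e.$$
All these numbers have order $m$.

*Step 1: localization.* In the expansion of $\operatorname{per}((B-H)+\sum_eH_e)$, let $U_e$ count the entries taken from $H_e$. The van der Waerden inequality gives $\operatorname{per}B\ge e^{-m}$. Together with Lemma 3.1, this gives, for $|\theta|\le1$,
$$\frac{\operatorname{per}(B+(e^\theta-1)H_e)}{\operatorname{per}B}\le m^C\exp\big((e^\theta-1)\nu_e\big).$$
The left side is the moment generating function of $U_e$ under the normalized weights. By Chernoff's bound, all but an $o(1)$ fraction of the permanent comes from terms satisfying
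$$|U_e-\nu_e|\le\sqrt m\log m\quad\text{for every }e.\tag{3.8}$$

*Step 2: reduction to a monomer–dimer expectation.* The entries taken from $B-H$ form a matching. Let $X_\alpha$ count its uncovered vertices in class $\alpha$. Since the classes form a tree, the equations $X_\alpha=\sum_{e\ni\alpha}U_e$ determine $U$. The total weight of the completions of the matching by $H$ is
$$\prod_\alpha X_\alpha!\prod_e\frac{(\gamma/m)^{U_e}}{U_e!}.$$
Let $\mathbb E_x$ denote expectation in the monomer–dimer model with weights $T$ and $x$. Then
$$\operatorname{per}B=(1+o(1))\,Z(x)\,\mathbb E_x\Big[\prod_\alpha\frac{X_\alpha!}{\mu_\alpha^{X_\alpha}}\prod_e\frac{\nu_e^{U_e}}{U_e!};\ (3.8)\Big].$$

Put $Y_\alpha=(X_\alpha-\mu_\alpha)/\sqrt{\mu_\alpha}$. Let $\hat\sigma_\alpha=\pm\sqrt{\mu_\alpha}$, with the plus sign on row classes. Then $Y\perp\hat\sigma$.

Let $\mathcal L$ be the symmetric $2q\times2q$ matrix with diagonal entries $1$, entries $\nu_e/\sqrt{\mu_\alpha\mu_\beta}$ on the tree edges, and zeros elsewhere. It is conjugate by a diagonal sign matrix to the normalized Laplacian of the tree. Its kernel is spanned by $\hat\sigma$, and its other eigenvalues lie in $[c,2]$.

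On $\hat\sigma^\perp$, put $\Theta=\mathcal L^{-1}-I$, so that $\Theta\ge-\frac12I$. The relation between $X$ and $U$ gives
$$\sum_e(U_e-\nu_e)^2/\nu_e=Y^{\mathsf T}\mathcal L^{-1}Y.$$
Apply Stirling's formula on (3.8), and apply (2.2) to $Z(x)$. Since $\sum\mu_\alpha=2\sum\nu_e$, we obtain
$$\operatorname{per}B=(1+o(1))\sqrt{2\pi}\,e^{-m}\Big(\frac{\prod_\alpha\mu_\alpha}{\det(I+T)\prod_e\nu_e}\Big)^{1/2}\,
\mathbb E_x\big[e^{-Y^{\mathsf T}\Theta Y/2};\ (3.8)\big].\tag{3.9}$$

*Step 3: Gaussian approximation.* Define the $2m\times2q$ matrix $P$ and the matrix $\Sigma$ by
$$P_{v\alpha}=\frac{x_v}{\sqrt{\mu_\alpha}}\mathbf 1_{\{v\in\alpha\}},\qquad \Sigma=I-P^{\mathsf T}(I+T)^{-1}P.$$
We have $I+T\ge\operatorname{diag}(x)$, and $\operatorname{diag}(x)^{-1/2}P$ is an isometry. Hence $0\le\Sigma\le I$. The identity $(I+T)\sigma=P\hat\sigma$ gives $\Sigma\hat\sigma=0$.

Use (2.3) with $h_v=x_v(e^{t_\alpha/\sqrt{\mu_\alpha}}-1)$ for $v\in\alpha$. Uniformly for $|t|\le C\log m$, it gives
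$$\log\mathbb E_xe^{t\cdot Y}=\tfrac12t^{\mathsf T}\Sigma t+o(1).$$
Thus $Y$ is asymptotically Gaussian along any subsequence on which $\Sigma$ converges.

Chernoff's bound over a fixed net of directions also gives $\mathbb P_x(|Y|\ge s)\le Ce^{-s^2/3}$ for $s\le C\log m$. On (3.8), we have $|Y|\le C\log m$, and the integrand in (3.9) is at most $e^{|Y|^2/4}$. The integrand is therefore uniformly integrable. The expectation in (3.9) equals
$$(1+o(1))\det(I+\Sigma\Theta)^{-1/2},\tag{3.10}$$
where the determinant is taken on $\hat\sigma^\perp$.

*Step 4: the determinants.* We have $H^\sharp=P(\mathcal L-I)P^{\mathsf T}$. Sylvester's determinant identity gives
$$\det\big(I+B^\sharp+P\hat\sigma\hat\sigma^{\mathsf T}P^{\mathsf T}\big)
=\det(I+T)\det\big(I+(I-\Sigma)(\mathcal L-I+\hat\sigma\hat\sigma^{\mathsf T})\big).$$

The kernel of $I+B^\sharp$ is spanned by $\sigma$, and the product of its other eigenvalues is $2\prod_{l\ge2}(1-s_l^2)$. Also $|\sigma|^2=2m$ and $\sigma^{\mathsf T}P\hat\sigma=|\hat\sigma|^2$. The left side is therefore
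$$m^{-1}|\hat\sigma|^4\prod_{l\ge2}(1-s_l^2).$$

The last matrix on the right acts as multiplication by $|\hat\sigma|^2$ on $\hat\sigma$, and as $(I+\Sigma\Theta)\mathcal L$ on $\hat\sigma^\perp$. By the matrix-tree theorem, the determinant of $\mathcal L$ on $\hat\sigma^\perp$ is $|\hat\sigma|^2\prod\nu_e/\prod\mu_\alpha$. Consequently,
$$\frac1m\prod_{l\ge2}(1-s_l^2)=\det(I+T)\det(I+\Sigma\Theta)\frac{\prod_e\nu_e}{\prod_\alpha\mu_\alpha}.$$
Substitution in (3.9) and (3.10) completes the proof. ∎

**Lemma 3.2.** *Fix $q$ and $\gamma$. Suppose that $B$ is $(q,\gamma)$-connected and that all its row and column sums are within $\beta$ of $1$. If $\beta$ is sufficiently small, there is a doubly stochastic matrix*
$$B'_{ij}=e^{\phi_i}B_{ij}e^{\phi_j}\qquad\text{with }\|\phi\|_\infty=O_{q,\gamma}(\beta).$$
*If $f(j)$ are the column sums of $B$, then $\operatorname{per}B\le\operatorname{per}B'\prod_jf(j)$.*

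**Proof.** Constants again depend on $q$ and $\gamma$. Put
$$F_v(\phi)=\sum_{v'}B^\sharp_{vv'}e^{\phi_v+\phi_{v'}}-1.$$
Then $F(\phi)\perp\sigma$. The derivative of $F$ at zero is $K=\operatorname{diag}(B^\sharp\mathbf 1)+B^\sharp$, whose quadratic form is $\sum_{ij}B_{ij}(\phi_i+\phi_j)^2$. Changing signs on the columns and using (3.7) gives $K\ge cI$ on $\sigma^\perp$.

If $K\phi=g$ and $\phi\perp\sigma$, it follows that
$$\|B^\sharp\phi\|_\infty\le Cm^{-1/2}\|\phi\|_2\le C\|g\|_\infty.$$
The equation $K\phi=g$ then gives $\|\phi\|_\infty\le C\|g\|_\infty$. Hence $\phi\mapsto\phi-K^{-1}F(\phi)$ is a contraction of a sup-norm ball of radius $O(\beta)$ in $\sigma^\perp$. Its fixed point gives $B'$.

Finally, the arithmetic–geometric mean inequality gives
$$f(j)\ge\exp\Big(-\phi_j-\sum_iB'_{ij}\phi_i\Big).$$
Multiplying over $j$, we get $\prod_jf(j)\ge e^{-\sum_v\phi_v}=\operatorname{per}B/\operatorname{per}B'$. ∎

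**Proof of Proposition 3.1.** Use the cells of $Q_b$ as classes. The matrix $B_b[I_b,J_b]$ is $(q,\gamma_\ell)$-connected with $q\le(3\ell)^d$, and its size $m$ has order $\ell^d\lambda$. Its row and column sums tend uniformly to one as $R\to\infty$.

Lemma 3.2 gives a doubly stochastic matrix $B'$ whose entries differ from these by factors $1+o(1)$. Let $s_l$ be its singular values. By Proposition 3.2,
$$\operatorname{per}B_b[I_b,J_b]\le C\sqrt{\ell^d\lambda}\;e^{-m}\exp\Big(\sum_{k\ge1}\frac1{2k}\sum_{l\ge2}s_l^{2k}\Big)\prod_{j\in J_b}f_b(j).\tag{3.11}$$
It remains to estimate the series.

*Large $k$.* Let $\phi$ be a function on the rows and columns. Let $\bar\phi_z$ be its mean over the rows and columns in cell $z$, and let $z(v)$ be the cell of $v$. Applying (3.7) to equal and adjacent cells gives
$$\phi^{\mathsf T}(I-B'^\sharp)\phi\ge c\sum_v(\phi_v-\bar\phi_{z(v)})^2+c\lambda\sum_{z\sim z'}(\bar\phi_z-\bar\phi_{z'})^2,$$
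with $c$ independent of $\ell$.

The cells form a rectangular grid with sides between $\ell$ and $3\ell$. The $l$th smallest eigenvalue of its Laplacian is at least $c(l-1)^{2/d}\ell^{-2}$. The min–max principle therefore gives
$$1-s_l\ge c\min\big(1,(l-1)^{2/d}\ell^{-2}\big).$$
Also $\sum_ls_l^2=\sum_{ij}(B'_{ij})^2\le Cm/\lambda\le C\ell^d$. Separating the indices with $l-1\le\ell^d$ from the others, we obtain
$$\sum_{l\ge2}s_l^{2k}\le C\ell^dk^{-d/2}.$$
Thus the terms $k>k_0$ contribute at most $C\ell^dk_0^{-d/2}$ to the series in (3.11).

*Small $k$.* For $k\le k_0$, nonnegativity of the entries gives
$$\sum_ls_l^{2k}\le(1+o(1))\operatorname{tr}(B_b^{\mathsf T}B_b)^k.$$
A site at distance more than $2kR$ from every other box contributes at most $\tau_k$ to this trace. There are at most $C_k\ell^{d-1}\lambda$ other sites in $Q_b$. Each of them contributes at most $C_k/\lambda$, since $B_b$ has bounded row and column sums and entries at most $C/\lambda$. The trace is therefore at most $|b|\tau_k+C_k\ell^{d-1}$.

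Altogether, for fixed $k_0$ and $\ell$, the series in (3.11) is at most
$$|b|\,\mathcal S(a)+C\ell^dk_0^{-d/2}+C_{k_0}\ell^{d-1}+o(1).$$
Choose $k_0$ large, then $\ell$, and then $R$. The errors and the factor $C\ell^{d/2}$ in (3.11) are absorbed by $e^{\eta\ell^d}$. ∎

## 4 Lower bound on the permanent

### 4.1 Main result

**Theorem 4.1.** *Suppose that Assumption 2.1 holds. For every $\varepsilon>0$ there is $R_0=R_0(\varepsilon,d,c_0,K_0)$ such that, for $R\ge R_0$ and $N>2R$,*
$$\frac1n\log\operatorname{per}A\ge-1+\mathcal S(a)-\frac{\varepsilon}{R^d}.$$

### 4.2 A monotonicity property

Let $Z_t$ have edge weights $tA^\sharp$ and monomer weights $1-t$. Thus $Z_1=\operatorname{per}A$.

**Lemma 4.1.** *The function $t\mapsto\log Z_t+nt$ is nondecreasing on $[0,1]$.*

**Proof.** Fix $t<1$, a row $i$ and a column $j$. We first recall the proof of the inequality
$$Z^{\{i\}}Z^{\{j\}}\le Z\,Z^{\{i,j\}},$$
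which goes back to [8].

Take a matching $M$ avoiding $i$ and a matching $M'$ avoiding $j$. The alternating path starting at $i$ is either trivial or begins with an edge of $M'$. It cannot reach $j$, since it would have odd length and would end with an edge of $M'$. Exchanging $M$ and $M'$ along this path preserves the weight. This defines an injection into the pairs counted on the right side.

Translations, together with the map exchanging row $i$ and column $-i$, act transitively on the weighted graph. Hence all the ratios $\rho_v^\emptyset$ equal a common value $\rho$. By (2.5) and the preceding inequality,
$$\frac d{dt}\log Z_t\ge n(\rho^2-2\rho)\ge-n.$$
Continuity extends the conclusion to $t=1$. ∎

### 4.3 Proof of Theorem 4.1

Fix $t<1$. Lemma 4.1 and (2.2) give
$$\frac1n\log\operatorname{per}A+1\ge-\frac1{2n}\log\det(I-t^2A^{\mathsf T}A)-\frac{C_t}{\lambda^2}
\ge\sum_{k\ge1}\frac{t^{2k}\tau_k}{2k}-\frac{C_t}{\lambda^2}.$$
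By (2.1), the last series differs from $\mathcal S(a)$ by at most
$$C\lambda^{-1}\sum_{k\ge1}(1-t^{2k})k^{-1-d/2}.$$
This is less than $\varepsilon/(2\lambda)$ when $t$ is sufficiently close to one. It remains to take $R$ large. ∎

### 4.4 Application to permutations with bounded displacement

**Corollary 4.1.** *Let $g$ be a Riemann integrable probability density supported in $[-1,1]^d$ and bounded below near the origin. Let $a(z)$ be proportional to $g(z/R)$. As $R\to\infty$, uniformly for $N\ge R(\log R)^2$,*
$$R^d\Big(\frac1n\log\operatorname{per}A+1\Big)\longrightarrow-\frac12\int_{\mathbb R^d}\log\big(1-|\hat g(\xi)|^2\big)\,d\xi.$$
*In particular, put $W=2R+1$. The logarithm of the number of permutations of the torus with displacements in $[-R,R]^d$, divided by $n$, equals*
$$d\log W-1+\frac{c_d+o(1)}{W^d},\qquad
c_d=\sum_{k\ge1}\frac1{2k}\Big(\int_{\mathbb R}\Big(\frac{\sin\pi u}{\pi u}\Big)^{2k}du\Big)^d.$$

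**Proof.** Assumption 2.1 holds for large $R$. For fixed $k$, the quantity $\lambda\tau_k$ is a normalized Riemann sum for a $2k$-fold convolution at zero, so it converges to $\int|\hat g|^{2k}$. The bound (2.1) allows summation over $k$. Apply Theorems 3.1 and 4.1. For the last assertion, take $g$ uniform on the cube. ∎

**Corollary 4.2.** *Let $V(R,N)$ count the permutations of $\{1,\dots,N\}$ with $|\pi(i)-i|\le R$ for all $i$. Put $\mu_R=\lim_{N\to\infty}V(R,N)^{1/N}$. Then*
$$\mu_R=\frac{2R+1+c_1}{e}+o(1),\qquad c_1=-\frac1\pi\int_0^\infty\log\Big(1-\frac{\sin^2t}{t^2}\Big)\,dt.$$

**Proof.** The limit exists by supermultiplicativity. Let $V^\circ(R,N)$ be the corresponding count on the cycle, with $N>4R$. Clearly $V\le V^\circ$. By Corollary 4.1, it suffices to prove $V^\circ\le C_RV$.

Consider the bipartite band graph on the interval. Call the rows and columns in its first $R$ positions *left*, and those in its last $R$ positions *right*. Let $m_f$ count the matchings which cover all other vertices, and in which the uncovered left columns outnumber the uncovered left rows by $f$. The uncovered right rows then outnumber the uncovered right columns by $f$.

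The Heilmann–Lieb theorem [8] states that $Z(y)\ne0$ when the edge weights are nonnegative and every $y_v$ has positive real part. For $\operatorname{Re}z>0$, give weight $z$ to left columns and right rows, and weight $1/z$ to left rows and right columns. Let the other monomer weights decrease to zero. By Hurwitz's theorem,
$$\sum_fm_fz^{2f}\ne0\qquad\text{for }\operatorname{Re}z>0.$$
Hence $\sum_fm_f\zeta^f$ has only negative real zeros in $\mathbb C\setminus\{0\}$, and $(m_f)$ is unimodal. Transposition gives $m_f=m_{-f}$, so $m_0$ is maximal.

Deleting the edges that cross the cut of the cycle gives
$$V^\circ\le(2R)!\sum_fm_f\le(2R+1)!\,m_0.$$
A matching counted by $m_0$ can be completed to a permutation by matching the uncovered vertices within each end of the interval. Each permutation arises from at most $2^{2R}$ such matchings. Thus $m_0\le4^RV$, which completes the proof. ∎
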